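\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Pad}{\mathrm{Pad}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title{Growth rates of facet normals of Minkowski sums\\ of staircase simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\h_m(d)$ be the largest absolute entry of a primitive facet normal of a Minkowski sum of $m$ staircase simplices in $\R^d$. Qu and Lee bounded $\h_m(d)$ by exponentials in $d$ and separated three summands from four. We prove that the growth rate $\lambda_m=\lim_{d\to\infty}\h_m(d)^{1/d}$ exists for every $m\ge2$, that it increases strictly with $m$, and that $\lambda_m\sim\sqrt m$. When $m$ is an odd prime power, we determine $\lambda_m$ up to an additive error $O(m^{-1/2}\log m)$. For three summands we narrow the known range from $[1.324,1.443]$ to $[1.381,1.405]$, and for four from $[1.465,1.862]$ to $[1.576,1.796]$. The Padovan normals of Qu and Lee turn out to be optimal for $d\le11$ and exponentially far from optimal for large $d$. The lower bounds come from a theorem that converts lattices of large volume into primitive normals.
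\end{abstract}

\noindent\textbf{Keywords:} Minkowski sum, staircase simplex, facet normal, maximal determinant, Mahler measure, Latin bitrade

\smallskip
\noindent\textbf{MSC Classification:} 52B12, 52B20, 15A15, 11R06, 05B20

\section{Introduction}\label{sec:intro}

The facets of a Minkowski sum may require much larger integer coefficients than those of its summands. For the simplices of the standard triangulation of the cube, the coefficients grow exponentially with the dimension as soon as there are three summands. This paper studies how the base of that exponential depends on the number of summands.

Each permutation $\sigma$ of $[d]$ defines a \emph{staircase simplex}
\[
\Delta_\sigma:=\{x\in[0,1]^d: x_{\sigma_1}\le\cdots\le x_{\sigma_d}\}.
\]
A sum $\Delta_{\sigma^1}+\cdots+\Delta_{\sigma^m}$ is a lattice polytope, so we may scale its facet normals to be primitive integer vectors. For $d\ge2$, write $\h_m(d)$ for the maximum of $\|\alpha\|_\infty$ over all these normals $\alpha$ and all choices of $\sigma^1,\ldots,\sigma^m$.

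Qu and Lee \cite{QL} characterized the normals that occur and proved that $\h_2(d)=1$ and, for $d\ge4$,
\begin{equation}\label{eq:known}
\Pad_{d-1}\le\h_3(d)\le3^{(d-2)/3},\qquad \psi^{d-3}\le\h_4(d)\le12^{(d-1)/4},\qquad \h_m(d)\le m^{(d-1)/2}.
\end{equation}
Here $\Pad_0=\Pad_1=\Pad_2=1$ and $\Pad_i=\Pad_{i-2}+\Pad_{i-3}$ are the Padovan numbers, whose growth rate is $1.3247\ldots$, and $\psi=1.4655\ldots$ is the real root of $t^3=t^2+1$. As $\psi>3^{1/3}$, these bounds separate three summands from four. They separate no larger pair of summand counts, and for fixed $m\ge4$ they leave the growth rate anywhere between $\psi$ and $\sqrt m$. For $m\ge d-1$, Qu and Lee identified $\h_m(d)$ with the largest facet coefficient of a $0/1$-polytope, which is $d^{d/2}2^{-O(d)}$ by Alon and V\~u \cite{AV}. Their later paper \cite{QL2} concerns the arithmetic of three staircase simplices and uses the determinant bound behind $3^{(d-2)/3}$.

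The upper bounds in \eqref{eq:known} are bounds on determinants of sparse zero-one matrices. Such determinants have been studied by Bruhn and Rautenbach \cite{BR}, Scheinerman \cite{Sch}, Semonsen \cite{Sem}, and Araujo, Balogh and Wang \cite{ABW}; the standard examples there are direct sums of projective planes. The determinants relevant to three summands also arise for Latin bitrades, where McCourt \cite{McC} proved the upper bound $6^{1/5}<1.431$ for the growth rate in the spherical case. A large determinant does not by itself give a large primitive normal. The normal is a vector of minors divided by their greatest common divisor, and this divisor can absorb all of the growth.

Our first group of results holds for all numbers of summands. For every $m\ge2$ the limit
\[
\lambda_m:=\lim_{d\to\infty}\h_m(d)^{1/d}
\]
exists (Proposition~\ref{prop:limit}), and
\begin{gather}
1=\lambda_2<\lambda_3<\lambda_4<\lambda_5<\cdots,\label{eq:main1}\\
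m-O(m^{0.525})\le\lambda_m^2\le m-1+\tfrac1m\label{eq:main2}
\end{gather}
(Theorems~\ref{thm:separation} and~\ref{thm:sqrt}). Thus every additional summand gains an exponential factor, and $\lambda_m\sim\sqrt m$. If $m$ is an odd prime power, the left side of \eqref{eq:main2} improves to $m-\log m-3$.

Our second group of results improves each of the four growth constants that \eqref{eq:known} gives for three and four summands:
\[
1.3813\ldots=\beta_3\le\lambda_3\le1.405,\qquad 1.5761\ldots=\beta_4\le\lambda_4\le108^{1/8}=1.7954\ldots
\]
(Theorem~\ref{thm:threefour}). The numbers $\beta_3$ and $\beta_4$ are the Mahler measures of $1+x+y$ and $1+x+y+(xy)^{-1}$. We also show that $\h_3(d)=\Pad_{d-1}$ for $d\le11$ (Corollary~\ref{cor:small}); the exact value was known for $d\le6$. We do not determine $\lambda_m$ exactly for any $m\ge3$.

All the lower bounds on $\lambda_m$ rest on Theorem~\ref{thm:transfer}, which deals with the common divisor. It says that we need not construct a normal at all. It is enough to construct a kernel lattice of bounded rank and large volume, because $o(d)$ further coordinates suffice to cut it down to a primitive vector of nearly the same size.

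\smallskip\noindent\emph{Outline.}
After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:rates} proves the existence of $\lambda_m$ and the transfer theorem. The upper bounds are in Section~\ref{sec:size}, and the constructions in Sections~\ref{sec:three} and~\ref{sec:many}. Section~\ref{sec:bitrades} applies the three-summand bound to Latin bitrades.

\smallskip\noindent\emph{Notation.}
We put $[n]:=\{1,\ldots,n\}$. The unit vectors are $\ee_i$, the indicator vector of a set $B$ is $\ee_B$, and $x(B):=\sum_{i\in B}x_i$. A greatest common divisor involving integer vectors is taken over all their entries. Logarithms are natural.

\section{Preliminaries}\label{sec:prelim}

\subsection{Colorable matrices}
A zero-one matrix is \emph{$m$-colorable} if its rows can be colored with $m$ colors so that rows of equal color have disjoint supports. We identify a row with its support $B$ and with the equation $x(B)=0$. The geometry enters only through the following theorem.

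\begin{theorem}[{Qu and Lee \cite[Theorem~3.1]{QL}}]\label{thm:QL}
Let $d\ge2$ and $m\ge1$. A nonzero $\alpha\in\R^d$ is a facet normal of a sum of $m$ staircase simplices if and only if it spans the kernel of an $m$-colorable matrix with $d-1$ rows and $d$ columns.
\end{theorem}

The number of rows is immaterial, since dependent rows can be discarded. Hence $\h_m(d)$ is nondecreasing in $m$. It is also nondecreasing in $d$: add a new variable and the equation setting it to zero. Let $D_m(s)$ be the largest absolute determinant of an $m$-colorable matrix of order $s$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
\h_m(d)\le D_m(d-1).
\end{equation}

\subsection{Kernel lattices}
For an integer matrix $A$ with $n$ columns, let $L(A):=\Z^n\cap\ker A$. The volume $\vol L$ of a lattice $L$ is the Euclidean volume of a fundamental domain in its real span. We use two standard formulas. If $A$ has full row rank and its maximal minors have greatest common divisor $g$, then
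\begin{equation}\label{eq:gram}
\vol L(A)=\sqrt{\det(AA^{\mathsf T})}\,/\,g .
\end{equation}
If $u$ is a linear form on the span of $L$ with $u(L)=g\Z$, $g>0$, and $\|u\|$ is its Euclidean operator norm, then
\begin{equation}\label{eq:slice}
\vol(L\cap\ker u)=\|u\|\,\vol L\,/\,g .
\end{equation}
The row sums of an $m$-colorable matrix add up to at most $mn$, so their product is at most $e^{mn}$. Applying \eqref{eq:gram} and Hadamard's inequality to a row basis gives
\begin{equation}\label{eq:crude}
\vol L(A)\le e^{mn/2}\qquad\text{for $m$-colorable $A$.}
\end{equation}

\subsection{Mahler measure}
The Mahler measure $M(P)$ of a nonzero complex Laurent polynomial is the geometric mean of $|P|$ on the unit torus. It is multiplicative. It is unchanged by changing the sign of a variable and by nonsingular monomial substitutions. For a polynomial in one variable, $|P(0)|\le M(P)\le\|P\|_2$, where $\|P\|_2$ is the norm of the coefficient vector, and $M(z+a)=\max\{1,|a|\}$. Boyd \cite{Boyd} proved that for nonzero $P(x,y)$,
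\begin{equation}\label{eq:boyd}
\lim_{k\to\infty}M\bigl(P(z,z^k)\bigr)=M(P).
\end{equation}

Put $\beta_3:=M(1+x+y)$ and $\beta_4:=M(1+x+y+(xy)^{-1})$. Smyth \cite{Smyth} showed that
\[
\log\beta_3=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2)=0.32306\ldots.
\]
Substituting $x=X^2/Y$, $y=Y^2/X$ gives $\beta_4=M(X^3+Y^3+1+XY)$. By Mellit \cite{Mellit}, $\log\beta_4$ equals $7\pi^{-2}L(E,2)$ for an elliptic curve $E$ of conductor $14$, and also equals $\frac27\log M(X^3+Y^3+1-5XY)$. Expanding the last logarithm,
\[
\log\beta_4=\frac27\Bigl(\log5-\sum_{j\ge1}\frac{(3j)!}{3j\,(j!)^3\,5^{3j}}\Bigr)=0.45496\ldots.
\]
These evaluations are needed only for the decimal values of $\beta_3$ and $\beta_4$.

\section{Growth rates}\label{sec:rates}

Three colors can express any integer linear equation. Encodings of this kind are used in \cite{QL2} and, for transportation polytopes, by De Loera and Onn \cite{DLO}. We need one that leaves a given system almost untouched. Write $|C|:=\sum_{i,j}|C_{ij}|$.

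\begin{lemma}[Adding equations]\label{lem:add}
Let $m\ge3$ and $n\ge2$. Let $A$ be an $m$-colorable matrix and $C$ an integer matrix, both with $n$ columns. If $\ker A\cap\ker C$ is the line spanned by a primitive vector $\alpha$, then $\h_m(n+2|C|)\ge\|\alpha\|_\infty$.
\end{lemma}

\begin{proof}
For each column $j$ with $k_j:=\sum_i|C_{ij}|>0$, put $y_{j,0}:=x_j$ and introduce new variables $y_{j,1},\ldots,y_{j,2k_j}$. Add the equations
\[
y_{j,t-1}+y_{j,t}=0\qquad(1\le t\le2k_j),
\]
with color $1$ for odd $t$ and color $2$ for even $t$. They force $y_{j,t}=(-1)^tx_j$. If $x_j$ occurs in a row of $A$ of color $1$, replace it there by $y_{j,2k_j}$. The system is still $m$-colorable, and no new variable occurs in a row of color $3$.

Among the new variables there are $k_j$ copies of $x_j$ and $k_j$ copies of $-x_j$. So each equation of $C$ can be written as a sum of new variables, with no variable used twice in total. Add these equations with color $3$. The resulting matrix is $m$-colorable and has $n+2|C|$ columns. Its kernel is spanned by an integer vector that extends $\alpha$ and is therefore primitive. Apply Theorem~\ref{thm:QL}.
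\end{proof}

We next find equations with $|C|=o(n)$ that lose little to common divisors. In the following two lemmas, $K>1$ and the integer $r\ge1$ are fixed, $n$ is large, and implied constants depend only on $K$ and $r$. Put $R:=\lceil\sqrt{\log n}\,\rceil$.

\begin{lemma}\label{lem:divisor}
Let $H$ be a nonzero integer.
\begin{enumerate}[label=(\alph*)]
\item Let $g$ be a random positive divisor of $H$ such that $\Pr(p^t\mid g)\le1/R$ for every prime power $p^t\ge R$. Then $\E\log g\le R\log R+(\log|H|)/R$.
\item Suppose that $|H|\le K^n$ and that $u_1,\ldots,u_n$ generate $\Z^r$. Then there is a set $S$ with $[r]\subset S\subset[n]$ and $|S|=O(n/\log n)$ such that, for independent uniform $c_i\in[R]$,
\[
\E\log\gcd\Bigl(H,\sum_{i\in S}c_iu_i\Bigr)=O(n/R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\log g=\sum_{p^t\mid g}\log p$. The prime powers below $R$ contribute at most $R\log R$. The others contribute at most $\frac1R\sum_{p^t\mid H}\log p=(\log|H|)/R$ in expectation.

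(b) For each prime $p\mid H$, choose an index $i$ such that $p$ does not divide some entry of $u_i$. Let $S$ consist of these indices and $[r]$. If $H$ has $\omega$ distinct prime factors, then $\omega!\le K^n$, so $\omega=O(n/\log n)$. Let $p\mid H$, let $i$ be its index, and fix all coefficients but $c_i$. Divisibility of the sum by $p^t$ then determines $c_i$ modulo $p^t$. If $p^t\ge R$, at most one of the $R$ values of $c_i$ qualifies. So (a) applies.
\end{proof}

The next proof separates the primes dividing a fixed determinant from all the others, as in Ekedahl's sieve \cite{Eke}.

\begin{lemma}[Lowering the rank]\label{lem:cut}
Let $r\ge2$, and let $L=L(A)\subset\Z^n$ be a kernel lattice of rank $r$ with $\vol L\le K^n$. There is $c\in\Z^n$ with $\|c\|_1=o(n)$ such that $L\cap c^\perp$ has rank $r-1$ and
\[
e^{-o(n)}\vol L\le\vol(L\cap c^\perp)\le n\vol L .
\]
\end{lemma}

\begin{proof}
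Let $u_i$ be the restriction of the $i$-th coordinate to the span of $L$. A basis of $L$ identifies $u_i$ with a vector in $\Z^r$; the norm $\|u_i\|$ still denotes the operator norm, as in \eqref{eq:slice}. The $u_i$ generate $\Z^r$, because $L$ contains all integer points of its span. By the Cauchy--Binet formula, any $r$ of them have determinant at most $\vol L$ in absolute value. Moreover $\sum_i\|u_i\|^2=r$. After relabeling, we may therefore assume that
\[
\|u_1\|\ge n^{-1/2},\qquad H:=\det(u_1,\ldots,u_r)\ne0 .
\]
Take $S$ and the random $c_i$ from Lemma~\ref{lem:divisor}(b), and put $c_i:=0$ for $i\notin S$. Then $\|c\|_1\le R|S|=o(n)$. Let
\[
u:=\sum_ic_iu_i,\qquad g:=\gcd(u),\qquad H':=\det(u_1,u,u_3,\ldots,u_r).
\]
The number $H'$ does not depend on $c_1$, and it is an affine function of $c_2$ with slope $H$. Hence $\Pr(H'=0)\le1/R$. Also $|H'|\le nK^n$, and $g\mid H'$ when $H'\neq0$.

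\smallskip
\emph{The common divisor.} Put $g_1:=\gcd(g,H)$, so that $\E\log g_1=O(n/R)$. Now fix all coefficients other than $c_1$, with values for which $H'\ne0$. Then $g_2:=g/g_1$ is a random positive divisor of the fixed number $H'$. Let $p$ be a prime, and let $p^a$ be the exact power of $p$ dividing $H$. If $p^t\mid g_2$ with $t\ge1$, then $p^{a+t}$ divides $u$. Since $\gcd(u_1)$ divides $H$, some entry of $u_1$ is not divisible by $p^{a+1}$. So any two values of $c_1$ for which $p^t\mid g_2$ are congruent modulo $p^t$. By Lemma~\ref{lem:divisor}(a), the conditional expectation of $\log g_2$ is $O(n/R)$.

Thus the random variable that equals $\log g$ when $H'\ne0$, and $0$ otherwise, has expectation $O(n/R)$. By Markov's inequality it is $O(n/R)$ with probability at least $1/2$.

\smallskip
\emph{The norm.} Given the other coefficients, at most one value of $c_1$ makes $\|u\|<\|u_1\|/2$, by the triangle inequality. So this event has probability at most $1/R$.

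\smallskip
\emph{Conclusion.} For $R>4$, some $c$ satisfies $H'\ne0$, $\log g=o(n)$ and $\|u\|\ge1/(2\sqrt n)$. We also have $\|u\|\le\|c\|_1\le n$ and $u(L)=g\Z$. Now use \eqref{eq:slice}.
\end{proof}

\begin{proposition}\label{prop:limit}
For every $m\ge2$, the limit $\lambda_m=\lim_{d\to\infty}\h_m(d)^{1/d}$ exists and is finite.
\end{proposition}

\begin{proof}
Since $\h_2(d)=1$, assume that $m\ge3$. Let $\alpha\in\Z^n$ be a primitive normal with $H:=|\alpha_1|=\h_m(n)$, spanning the kernel of an $m$-colorable matrix $A$. By \eqref{eq:crude}, $H\le e^{mn/2}$. Lemma~\ref{lem:divisor}(b) with $r=1$ and $u_i=\alpha_i$ gives $c\in\Z^n$ with $\|c\|_1=o(n)$ such that $b:=c^{\mathsf T}\alpha$ satisfies $g:=\gcd(H,b)=e^{o(n)}$.

Take $k$ disjoint copies $Ax^i=0$, $i\in[k]$, of the system, and add the equations $x^i_1=c^{\mathsf T}x^{i+1}$ for $i<k$. The solutions are $x^i=t_i\alpha$ with $t_i=(b/\alpha_1)^{k-i}t_k$, so they form a line. In an integer solution all $t_i$ are integers, because $\alpha$ is primitive. The fraction $b/\alpha_1$ has denominator $H/g$ in lowest terms, so $(H/g)^{k-1}$ divides $t_k$. Hence every nonzero integer solution has $|x^k_1|\ge(H/g)^k$.

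By Lemma~\ref{lem:add}, $\h_m(kn')\ge(H/g)^k$ for all $k$, where $n':=n+2\|c\|_1+2$. Monotonicity in $d$ gives
\[
\liminf_{d\to\infty}\h_m(d)^{1/d}\ge(H/g)^{1/n'}=e^{o(1)}\,\h_m(n)^{1/n}.
\]
Let $n\to\infty$ along a sequence attaining the limit superior.
\end{proof}

\begin{theorem}[From lattices to normals]\label{thm:transfer}
Fix $m\ge3$ and $r\ge1$. Let $A_1,A_2,\ldots$ be $m$-colorable matrices with $r$-dimensional kernels, where $A_j$ has $n_j$ columns and $n_j\to\infty$. Then
\[
\lambda_m\ge\limsup_{j\to\infty}\bigl(\vol L(A_j)\bigr)^{1/n_j}.
\]
\end{theorem}

\begin{proof}
Write $A=A_j$ and $n=n_j$. Apply Lemma~\ref{lem:cut} $r-1$ times in succession. This is allowed with a fixed $K$, since by \eqref{eq:crude} all volumes stay below $n^re^{mn/2}$. We obtain an integer matrix $C$ with $|C|=o(n)$ such that $L(A)\cap\ker C=\Z\alpha$, where $\alpha$ is primitive and $\|\alpha\|_2\ge e^{-o(n)}\vol L(A)$. By Lemma~\ref{lem:add},
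\[
\h_m(n+o(n))\ge n^{-1/2}e^{-o(n)}\vol L(A).
\]
Take $n$-th roots and use Proposition~\ref{prop:limit}.
\end{proof}

\section{Size of facet normals}\label{sec:size}

\subsection{Any number of colors}
The bound $m^{(d-1)/2}$ in \eqref{eq:known} is Hadamard's inequality. It improves if we first project away one color class.

\begin{theorem}\label{thm:upper}
For $m\ge2$ and $s\ge1$,
\[
D_m(s)^2\le\bigl(m^{1/m}(m-1)^{1-1/m}\bigr)^s\le\bigl(m-1+\tfrac1m\bigr)^s .
\]
\end{theorem}

\begin{proof}
Let $A$ be a nonsingular $m$-colorable matrix of order $s$. Let $B_1,\ldots,B_k$ be the rows of a largest color class, so that $k\ge s/m$. These rows are orthogonal, and $\prod_i|B_i|\le(s/k)^k$. For a column $j$, put $\omega_j:=1/|B_i|$ if $j\in B_i$, and $\omega_j:=0$ if $j$ lies in no $B_i$. Then $\sum_j\omega_j=k$.

The squared distance of another row $B$ from the span of $\ee_{B_1},\ldots,\ee_{B_k}$ is
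\[
|B|-\sum_i\frac{|B\cap B_i|^2}{|B_i|}\le\sum_{j\in B}(1-\omega_j).
\]
A column lies in at most $m-1$ of these $s-k$ rows, so the squared distances add up to at most $(m-1)(s-k)$. Their product is then at most $(m-1)^{s-k}$. Hadamard's inequality, applied after the projection, gives
\[
(\det A)^2\le(s/k)^k(m-1)^{s-k}=e^{sf(k/s)},\qquad f(t):=t\log\frac1t+(1-t)\log(m-1).
\]
For $t\ge1/m$ we have $f'(t)=-\log\bigl(e(m-1)t\bigr)<0$. So $f(k/s)\le f(1/m)$, which is the first inequality. The second is the weighted inequality of arithmetic and geometric means.
\end{proof}

\subsection{Three colors}
For three colors we use induction, in a form that treats the colors symmetrically. A \emph{triple system} $\T$ of size $n\ge1$ consists of a set $V=V_1\sqcup V_2\sqcup V_3$ of $n+2$ vertices and a list of $n$ triples, each with one vertex in every part. The indicator vectors of the triples lie in the lattice
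\[
\Lambda(V):=\{x\in\Z^V: x(V_1)=x(V_2)=x(V_3)\},
\]
which has rank $n$. Let $\tau(\T)$ be the absolute value of their determinant with respect to a basis of $\Lambda(V)$, and let $\tau_n$ be the maximum of $\tau(\T)$ over systems of size $n$.

Fix a triple $t$ of $\T$. Forgetting the three coordinates in $t$ maps $\Lambda(V)$ onto $\Z^{n-1}$ with kernel $\Z\ee_t$. Hence $\tau(\T)$ is the absolute determinant of the incidence matrix of the other $n-1$ vertices (rows) and the other $n-1$ triples (columns). This matrix is $3$-colorable. Conversely, every $3$-colorable matrix of order $n-1$ arises in this way: add one vertex of each color, use these vertices to complete the columns to triples, and let them form the triple $t$. Therefore $\tau_1=\tau_2=\tau_3=1$ and, by \eqref{eq:cramer},
\begin{equation}\label{eq:tau}
\h_3(d)\le D_3(d-1)=\tau_d .
\end{equation}
The \emph{degree} of a vertex is the number of triples containing it. Counting incidences gives
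\begin{equation}\label{eq:euler}
\sum_{v\in V}(\deg v-3)=-6,
\end{equation}
so some vertex has degree at most two.

\begin{lemma}[Vertices of small degree]\label{lem:reduce}
Let $v$ be a vertex of a triple system $\T$ of size $n>\deg v$.
\begin{enumerate}[label=(\alph*)]
\item If $\deg v=0$, then $\tau(\T)=0$.
\item If $\deg v=1$, then deleting $v$ and its triple does not change $\tau$.
\item Let $\deg v=2$, with triples $\{v,a,b\}$ and $\{v,a',b'\}$, where $a$ and $a'$ lie in the same part. Obtain $\T_a$ by deleting $v$ and both triples and identifying $a$ with $a'$, and define $\T_b$ likewise. Then
\[
\tau(\T)\le\tau(\T_a)+\tau(\T_b),
\]
where the first term is omitted if $a=a'$ and the second if $b=b'$. The systems that occur have size $n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some triple misses $v$, so $v$ is not alone in its part, and $\Lambda(V\setminus v)$ has rank $n-1$. This gives (a). For a triple $t\ni v$ we have $\Lambda(V)=\Z\ee_t\oplus\Lambda(V\setminus v)$, which gives (b).

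In (c), subtract the second triple from the first. By the same decomposition, $\tau(\T)$ is the absolute determinant in $\Lambda(V\setminus v)$ of the vector $(\ee_a-\ee_{a'})+(\ee_b-\ee_{b'})$ and the other $n-2$ triples. By linearity, this determinant splits into two. If $a=a'$, the first is zero. Otherwise, adding the coordinates $a$ and $a'$ maps $\Lambda(V\setminus v)$ onto the lattice of $\T_a$ with kernel $\Z(\ee_a-\ee_{a'})$, so the first is $\pm\tau(\T_a)$. The second is treated in the same way.
\end{proof}

\begin{proposition}\label{prop:simple}
We have $\tau_n\le2^{\lfloor n/2\rfloor-1}$ for $n\ge2$, and $\tau_n\le\Pad_{n-1}$ for $n\le11$.
\end{proposition}

\begin{proof}
Both bounds hold for $n\le3$ in their stated ranges. For $n\ge4$, Lemma~\ref{lem:reduce} gives $\tau_n\le\max\{\tau_{n-1},2\tau_{n-2}\}$, and the first bound follows.

For the second, let $4\le n\le11$. By induction we may assume that all degrees are at least two. By \eqref{eq:euler}, at least six vertices have degree two. They have at least $12>n$ incidences, so some triple contains two of them, say $v$ and $b$. Apply Lemma~\ref{lem:reduce}(c). If a term is omitted, then $\tau(\T)\le\tau_{n-2}$. Otherwise $b$ has degree one in $\T_a$, so $\tau(\T)\le\tau_{n-3}+\tau_{n-2}$. This is the Padovan recurrence.
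\end{proof}

The base $\sqrt2$ already improves on $3^{1/3}$. To go below it, we keep track of the degrees by means of weights, in the manner of the measure-and-conquer analysis of branching algorithms \cite{FGK}.

\begin{theorem}\label{thm:weighted}
For every $n\ge1$, $\tau_n\le1.2\cdot1.405^n$.
\end{theorem}

\begin{proof}
Define the nondecreasing weights
\[
w_0=w_1:=1,\quad w_2:=1.289,\quad w_3:=1.405,\quad w_4:=1.484,\quad w_j:=1.524\quad(j\ge5),
\]
and put $W(\T):=\prod_vw_{\deg v}$. We have $w_j\le1.405\cdot1.089^{\,j-3}$ for all $j\ge0$. So \eqref{eq:euler} gives
\[
W(\T)\le1.405^{\,n+2}\cdot1.089^{-6}<1.2\cdot1.405^n .
\]
It remains to prove $\tau(\T)\le W(\T)$, which we do by induction on $n$. This is clear for $n\le3$. Deleting a vertex of degree one and its triple does not increase $W$. So assume that $n\ge4$ and that all degrees are at least two.

\smallskip
\emph{One step.} For a pair $P=(i,j)$ of integers $i,j\ge2$, put
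\[
\mu(P):=\frac{w_{i+j-2}}{w_iw_j},\qquad \rho(P):=\frac{w_{i-1}w_{j-1}}{w_iw_j}.
\]
Table~\ref{tab:weights} bounds both for all pairs; in particular, both are at most $1$. Let $v$ have degree two, with the notation of Lemma~\ref{lem:reduce}(c). If $a=a'$ or $b=b'$, then at most one system occurs there, and its weight is at most $W(\T)$, so we are done. Assume from now on that this happens for no vertex of degree two. Put $P:=(\deg a,\deg a')$ and $Q:=(\deg b,\deg b')$. In $\T_a$ the merged vertex has degree $\deg a+\deg a'-2$, and $b$ and $b'$ have each lost one triple. Hence
\[
W(\T_a)+W(\T_b)=\frac{\Phi(P,Q)}{w_2}\,W(\T),\qquad \Phi(P,Q):=\mu(P)\rho(Q)+\mu(Q)\rho(P).
\]
It suffices to find one vertex $v$ of degree two with $\Phi(P,Q)\le1.289$.

\begin{table}[t]
\centering
\begin{tabular}[t]{lcc}
\toprule
$P$&$\mu(P)$&$\rho(P)$\\
\midrule
$(2,{\ge}2)$&0.7758&0.7758\\
$(3,3)$&0.7518&0.8417\\
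$(3,4)$&0.7310&0.8686\\
$(3,5)$&0.7118&0.8934\\
$(3,{\ge}5)$&0.7118&0.9175\\
$(4,4)$&0.6921&0.8964\\
$(4,{\ge}5)$&0.6739&0.9468\\
$(5,{\ge}5)$&0.6562&0.9738\\
$({\ge}6,{\ge}6)$&0.6562&1\\
\bottomrule
\end{tabular}
\qquad\qquad
\begin{tabular}[t]{llc}
\toprule
$P$&$Q$&$\Phi(P,Q)$\\
\midrule
$(3,3)$&$(3,3)$&1.2656\\
$(3,3)$&$(3,4)$&1.2683\\
$(3,3)$&$(3,{\ge}5)$&1.2889\\
$(3,3)$&$(4,4)$&1.2565\\
$(3,3)$&$(4,{\ge}5)$&1.2791\\
$(3,3)$&$(5,{\ge}5)$&1.2845\\
$(3,4)$&$(3,4)$&1.2699\\
$(3,4)$&$(3,{\ge}5)$&1.2890\\
$(3,5)$&$(3,{\ge}5)$&1.2890\\
$(3,4)$&$(4,4)$&1.2565\\
$(3,4)$&$(4,5)$&1.2775\\
$(3,5)$&$(4,4)$&1.2564\\
\bottomrule
\end{tabular}
\caption{Upper bounds, all rounded up. The right-hand table is computed from the left-hand one.}
\label{tab:weights}
\end{table}

\smallskip
\emph{Two vertices of degree two in one triple.} Take $v$ to be one of them. Then one of the pairs, say $P$, contains a $2$, and
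\[
\Phi(P,Q)\le0.7758\,\bigl(\mu(Q)+\rho(Q)\bigr)\le0.7758\cdot1.6562<1.285 .
\]

\smallskip
\emph{No such triple.} Let $n_2$ be the number of vertices of degree two. For each such vertex $v$, let $\sigma(v)$ be the sum of $1-3/\deg u$ over $u\in\{a,a',b,b'\}$; these four vertices have degree at least three. Each triple contains at most one vertex of degree two, so a vertex $u$ occurs in at most $\deg u$ of these sums. By \eqref{eq:euler},
\[
\sum_{\deg v=2}\sigma(v)\le\sum_{\deg u\ge3}(\deg u-3)=n_2-6 .
\]
Hence some $v$ has $\sigma(v)<1$, which means that the reciprocals of the four degrees add up to more than $1$. In nondecreasing order, the degrees are then of one of the forms
\[
(3,3,3,j),\quad(3,3,4,j),\quad(3,3,5,j),\quad(3,4,4,4),\quad(3,4,4,5).
\]
Up to symmetry, every way of splitting these into two pairs appears in the right-hand part of Table~\ref{tab:weights}. In each case $\Phi(P,Q)\le1.289$.
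\end{proof}

\begin{corollary}\label{cor:small}
For $d\ge2$,
\[
\h_3(d)\le\min\bigl\{2^{\lfloor d/2\rfloor-1},\ 1.2\cdot1.405^d\bigr\}.
\]
For $2\le d\le11$, $\h_3(d)=\Pad_{d-1}$. In particular, $\h_3(7),\ldots,\h_3(11)$ are $4,5,7,9,12$.
\end{corollary}

\begin{proof}
The upper bounds follow from \eqref{eq:tau}, Proposition~\ref{prop:simple} and Theorem~\ref{thm:weighted}. The lower bound $\Pad_{d-1}$ is \cite[Theorem~5.1]{QL} for $d\ge4$, and is trivial for $d\le3$.
\end{proof}

\section{Three and four summands}\label{sec:three}

Apart from a few initial rows, the two constructions in \cite{QL} use the translates of one three-element set of integers, and the kernel vector is written down explicitly. Theorem~\ref{thm:transfer} lets us use more general patterns without solving for a kernel vector. That Mahler measure governs the growth of such periodic systems is a familiar principle (see \cite{LSW}), and the Gram determinant estimate below is Szeg\H{o}'s classical one.

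\begin{proposition}[Periodic systems]\label{prop:periodic}
Let $m\ge3$ and $\ell\ge1$, and let $G$ be a finite abelian group. Let $F\subset G\times\{0,\ldots,\ell\}$ have exactly one element with last coordinate $\ell$. Suppose that some homomorphism $\varphi$ from $G\times\Z$ to a group of order $m$ is injective on $F$. For a character $\chi$ of $G$, put $P_\chi(z):=\sum_{(g,j)\in F}\chi(g)z^j$. Then
\[
\lambda_m\ge\prod_\chi M(P_\chi)^{1/|G|}.
\]
\end{proposition}

\begin{proof}
Let $A_N$ have its columns indexed by $G\times\{0,\ldots,N+\ell-1\}$, and let its rows be the translates $\gamma+F$ for $\gamma\in G\times\{0,\ldots,N-1\}$. Color the row $\gamma+F$ by $\varphi(\gamma)$. If $\gamma+f=\gamma'+f'$ with $f,f'\in F$ and $\varphi(\gamma)=\varphi(\gamma')$, then $f=f'$ and $\gamma=\gamma'$. So $A_N$ is $m$-colorable.

Match each row with its unique element of largest last coordinate. This exhibits a triangular maximal submatrix with unit diagonal. Hence the kernel has dimension $\ell|G|$, and $(\vol L(A_N))^2=\det(A_NA_N^{\mathsf T})$ by \eqref{eq:gram}.

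Apply the unitary Fourier transform of $G$ to the rows and the columns. It turns $A_N$ into a direct sum of blocks, one for each $\chi$, whose rows are the coefficient vectors of $P_\chi,zP_\chi,\ldots,z^{N-1}P_\chi$. The Gram determinant of a block is the product of the squared distances of each row from the span of the later rows. Each distance equals $\|QP_\chi\|_2$ for some polynomial $Q$ with $Q(0)=1$, and
\[
\|QP_\chi\|_2\ge M(Q)M(P_\chi)\ge M(P_\chi).
\]
Thus $\vol L(A_N)\ge\prod_\chi M(P_\chi)^N$. As $A_N$ has $(N+\ell)|G|$ columns, Theorem~\ref{thm:transfer} gives the claim.
\end{proof}

\begin{theorem}\label{thm:threefour}
We have $\beta_3\le\lambda_3\le1.405$ and $\beta_4\le\lambda_4\le108^{1/8}$.
\end{theorem}

\begin{proof}
The upper bounds are Corollary~\ref{cor:small} and, by \eqref{eq:cramer}, Theorem~\ref{thm:upper} with $m=4$.

\smallskip
\emph{Three summands.} Take $G$ trivial and $F:=\{0,1,k\}$ with $k\ge2$ and $k\equiv2\pmod3$. Reduction modulo $3$ is injective on $F$, so $\lambda_3\ge M(1+z+z^k)$. By \eqref{eq:boyd}, the right side tends to $\beta_3$ as $k\to\infty$.

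\smallskip
\emph{Four summands.} Take $G:=\Z/2\Z$ and, for $k\ge2$,
\[
F:=\{(0,k+1),\ (0,k+2),\ (1,2k+1),\ (1,0)\}.
\]
Reducing the last coordinate modulo $2$ maps $F$ bijectively onto $(\Z/2\Z)^2$. With $P(x,y):=1+x+y+(xy)^{-1}$, the two polynomials $P_\chi$ are $z^{k+1}P(z,\pm z^k)$. Hence
\[
\lambda_4^2\ge M\bigl(P(z,z^k)\bigr)\,M\bigl(P(z,-z^k)\bigr).
\]
By \eqref{eq:boyd}, applied to $P(x,y)$ and to $P(x,-y)$, both factors tend to $\beta_4$.
\end{proof}

Since $\beta_3>1.38$, the ratio $\h_3(d)/\Pad_{d-1}$ grows exponentially, although it equals $1$ for all $d\le11$.

\section{Many summands}\label{sec:many}

For large $m$ we need a pattern whose Fourier coefficients nearly all have modulus close to $\sqrt m$. The translates of a parabola over a finite field have this property; they are a variant of the finite planes used for determinants in \cite{BR,Sch}. We move one point of the parabola to the next layer, which makes the maximal minors coprime.

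\begin{theorem}[Asymptotics of the growth rate]\label{thm:sqrt}
For every odd prime power $q$,
\[
q-\log q-3\le\lambda_q^2\le q-1+\tfrac1q .
\]
For all $m\ge2$, we have $m-O(m^{0.525})\le\lambda_m^2\le m-1+\frac1m$. In particular, $\lambda_m/\sqrt m\to1$.
\end{theorem}

\begin{proof}
The upper bounds follow from \eqref{eq:cramer} and Theorem~\ref{thm:upper}. For the lower bound, apply Proposition~\ref{prop:periodic} with $G:=\F_q\times\F_q$, $\ell:=1$ and
\[
F:=\{(t,t^2,0):t\in\F_q\setminus\{0\}\}\cup\{(0,0,1)\}.
\]
The projection onto the first coordinate is injective on $F$, so $q$ colors suffice. We have $P_\chi(z)=z+S_\chi-1$, where $S_\chi:=\sum_{t\in\F_q}\chi(t,t^2)$. Hence $M(P_\chi)=\max\{1,|S_\chi-1|\}$.

Let $X$ be the set of the $q(q-1)$ characters that are nontrivial on the second factor of $G$. For $\chi\in X$, the quadratic Gauss sum $S_\chi$ has modulus $\sqrt q$. By orthogonality, the sum of $S_\chi$ over all characters is $q^2$, and the sum over those outside $X$ is $q$. So $S_\chi$ has mean $1$ on $X$.

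For $|S|=\sqrt q$, the quantity $\log|S-1|^2=\log(q+1-2\re S)$ is a concave function of $\re S\in[-\sqrt q,\sqrt q]$. It lies above its chord:
\[
\log|S-1|^2\ge\log(q-1)-\eta\,\re S,\qquad \eta:=\frac1{\sqrt q}\log\frac{\sqrt q+1}{\sqrt q-1}=\sum_{j\ge0}\frac{2q^{-j-1}}{2j+1}\le\frac2{q-1}.
\]
Averaging over $X$, and using $M(P_\chi)\ge1$ for the other characters, we get
\[
\log\lambda_q^2\ge\frac{q-1}q\Bigl(\log(q-1)-\frac2{q-1}\Bigr)=\log(q-1)-\frac{\log(q-1)+2}q .
\]
Since $e^{-t}\ge1-t$, this gives $\lambda_q^2\ge q-\log q-3$.

Finally, Baker, Harman and Pintz \cite{BHP} proved that for large $m$ there is a prime $q$ in $[m-m^{0.525},m]$. For such $q$ we have $\lambda_m\ge\lambda_q$.
\end{proof}

These estimates are too coarse to compare $\lambda_m$ with $\lambda_{m+1}$ in general. For that comparison we start from an optimal system with $m$ colors, about which we know nothing, and improve it with the new color.

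\begin{theorem}[Exponential separation of all summand counts]\label{thm:separation}
For every $m\ge2$,
\[
\frac{\lambda_{m+1}}{\lambda_m}\ge\Bigl(\frac m{\lambda_m}\Bigr)^{1/(m^2+1)}\ge m^{1/(2m^2+2)}>1 .
\]
\end{theorem}

\begin{proof}
Let $\alpha$ be a primitive normal with $\|\alpha\|_\infty=\h_m(d)$, spanning the kernel of an $m$-colorable $(d-1)\times d$ matrix $A$. Put $k:=\lceil(d-1)/m\rceil$, and choose rows $B_1,\ldots,B_k$ of $A$ of one color.

\smallskip
\emph{The system.} Take $m$ disjoint copies $Ax^i=0$, $i\in[m]$. In the $i$-th copy, permute the colors so that $B_1,\ldots,B_k$ have color $i$. Introduce variables $y_1,\ldots,y_k$, and replace the equations $x^i(B_j)=0$ by
\begin{equation}\label{eq:old}
x^i(B_j)+y_j=0\qquad(i\in[m],\ j\in[k]).
\end{equation}
Each $y_j$ occurs once in each of the colors $1,\ldots,m$. Now add, with color $m+1$, the equations
\begin{equation}\label{eq:new}
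x^1(B_j)+\cdots+x^m(B_j)+y_{j+1}=0\qquad(1\le j<k).
\end{equation}
Their supports are disjoint because the $B_j$ are. So the matrix $A'$ of the whole system is $(m+1)$-colorable, and it has $md+k$ columns.

\smallskip
\emph{The kernel.} Given \eqref{eq:old}, equation \eqref{eq:new} says that $y_{j+1}=my_j$. Since $A$ has full row rank, every such $y$ extends to a real solution, and each $x^i$ is then unique up to a multiple of $\alpha$. Thus $\ker A'$ has dimension $m+1$.

Apply \eqref{eq:slice} to $L:=L(A')$ and the form $u:=y_k$. We have $\|u\|\le1$. Because $y_k=m^{k-1}y_1$, we have $u(L)=g\Z$ with $g\ge m^{k-1}$. The lattice $L\cap\ker u$ is given by $y=0$, so it is the orthogonal sum of $m$ copies of $\Z\alpha$. Hence
\[
\vol L\ge m^{k-1}\|\alpha\|_2^m\ge m^{k-1}\,\h_m(d)^m .
\]

\smallskip
\emph{Conclusion.} Let $d\to\infty$, so that $k/d\to1/m$. Theorem~\ref{thm:transfer}, with $m+1\ge3$ colors, gives
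\[
\log\lambda_{m+1}\ge\frac{m\log\lambda_m+\frac1m\log m}{m+\frac1m}=\log\lambda_m+\frac{\log(m/\lambda_m)}{m^2+1}.
\]
The remaining inequalities hold because $\lambda_m\le\sqrt m$.
\end{proof}

Consequently, for fixed $m\ge2$, the ratio $\h_{m+1}(d)/\h_m(d)$ grows exponentially in $d$. For all large $d$, every normal attaining $\h_{m+1}(d)$ needs exactly $m+1$ summands.

\section{Latin bitrades}\label{sec:bitrades}

Theorem~\ref{thm:weighted} bounds determinants, so it applies beyond facet normals. Consider a triangulation of the sphere with a simple underlying graph, whose faces are properly colored black and white, with $n$ faces of each color. It has $n+2$ vertices and a proper vertex $3$-coloring, so its white faces form a triple system $\T$ of size $n$. The two sets of faces form a spherical Latin bitrade.

Blackburn and McCourt \cite{BM} showed that the quotient of $\Z^V$ by the indicator vectors of the white faces is $\Z^2\oplus\mathcal C$ with $\mathcal C$ finite. They asked for the value of $\limsup_nc_n^{1/n}$, where $c_n$ is the largest possible order of $\mathcal C$. The best upper bound we know of is McCourt's $6^{1/5}$ \cite{McC}.

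\begin{corollary}
We have $c_n\le1.2\cdot1.405^n$, and hence $\limsup_nc_n^{1/n}\le1.405$.
\end{corollary}

\begin{proof}
The quotient has rank two, so the $n$ white faces generate a sublattice of finite index in $\Lambda(V)$, and this index is $\tau(\T)$. The group $\Z^V/\Lambda(V)$ is torsion-free. Therefore $|\mathcal C|=\tau(\T)$, and Theorem~\ref{thm:weighted} applies.
\end{proof}

McCourt also gives the lower bound $(27/2)^{1/8}>1.384$ for this limit superior. That statement concerns group orders, that is, determinants. It does not by itself bound $\lambda_3$ from below, and we have not used it.

\end{document}
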